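# A Short Proof That the Multi-Structural Game Is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-structural (MS) game measures how many quantifiers a first-order sentence needs in order to separate two sets of structures. Fagin, Immerman, Kolaitis, Lenchner, and Sengupta showed that determining its winner is PSPACE-hard, using nested gadgets, parallel play, and an inapproximability theorem. We give a short, elementary proof by a many-one reduction from quantified Boolean formulas. The reduction produces a single pair of directed graphs, and it proves the same bound for the Ehrenfeucht–Fraïssé game. A small change to the graphs then shows that the MS problem is NEXPTIME-complete, as those authors conjectured.

## 1 Introduction

Many syntactic measures of first-order logic are characterized by games between two players, Spoiler and Duplicator. The Ehrenfeucht–Fraïssé (EF) game [4, 7] characterizes quantifier rank. The multi-structural (MS) game, introduced by Immerman [8] and developed by Fagin, Lenchner, Regan, and Vyas [6], characterizes the number of quantifiers. Each game has a decision problem, WIN(EF) or WIN(MS): given a starting position and a number $m$ in unary, can Spoiler win in $m$ rounds?

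Pezzoli [9] proved that WIN(EF) is PSPACE-complete over schemas with a binary and a ternary relation. Fagin, Immerman, Kolaitis, Lenchner, and Sengupta [5] placed WIN(MS) in NEXPTIME and, as their main theorem, showed that it is PSPACE-hard even on directed graphs. Theirs is the only earlier proof we know of. It stacks two-tier gadgets adapted from [9] and manages the resulting sub-games by parallel play [3]. Its bounds for the two players leave a gap, which it overcomes with the theorem of Condon, Feigenbaum, Lund, and Shor that Max-Q3SAT is PSPACE-hard to approximate.

We reprove this theorem (Theorem 3) using only the PSPACE-completeness of quantified Boolean formulas. From a formula we build two unpebbled directed graphs and a number $m$. If the formula is true, Spoiler wins the $m$-round MS game. If it is false, Duplicator wins even the $m$-round EF game. The number of rounds is the same in both cases, so no approximation is involved. Spoiler's strategy looks at one board at a time, so there are no sub-games to manage. All deviations by Spoiler are handled by one counting argument (Lemma 2).

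Three ideas are borrowed. Moving a parity twist through a structure comes from Cai, Fürer, and Immerman [2]. Enforcing the order of play by counts that become too large for the remaining rounds is due to Pezzoli [9]. The final test, which sets clause vertices against a null vertex, follows [5]. Our contribution is to carry these out with one kind of gadget, a clique whose size records a parity check, so that no round is wasted.

Section 4, which is not needed for the main proof, adapts the graphs to establish the conjecture of [5] that WIN(MS) is NEXPTIME-complete.

## 2 Preliminaries and Background

### 2.1 Boards and Games

All our structures are finite directed graphs. A *board* $\langle \mathbf A\mid a_1,\dots,a_k\rangle$ is a graph with a sequence of pebbled vertices, possibly with repetitions. It *matches* $\langle \mathbf B\mid b_1,\dots,b_k\rangle$ if $a_i\mapsto b_i$ is an isomorphism between the induced subgraphs.

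The $m$-round *MS game* begins with two sets of boards, the left and right sides. In each round Spoiler (he) selects a side and pebbles one vertex on each of its boards. Duplicator (she) may copy the boards of the other side as often as she likes, and pebbles one vertex on each copy. She wins if, after $m$ rounds, some left board matches some right board.

The *EF game* has one board on each side and no copying. Hence, if Duplicator wins the EF game on $(\mathbf A,\mathbf B)$, she also wins the MS game of the same length on $(\{\mathbf A\},\{\mathbf B\})$.

### 2.2 Quantified Boolean Formulas

A *quantified Boolean formula* (QBF) has the form $\Phi=Q_1x_1\cdots Q_nx_n\,\psi$, with $\psi$ in CNF. An existential and a universal player set their variables in order. If $\Phi$ is true, the existential player has a strategy that makes $\psi$ true. Otherwise the universal player has a strategy that makes $\psi$ false.

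**Theorem 1** ([10]). *Deciding whether a QBF is true is PSPACE-complete.*

A *dummy* is an existential variable that does not occur in $\psi$. By inserting dummies, we may assume that $n$ is even and that $x_1,x_3,\dots,x_{n-1}$ and $x_n$ are dummies. Winning strategies can ignore the values of dummies.

## 3 The Lower Bound

Fix such a formula $\Phi$, and put $m=n+1$.

### 3.1 The PSPACE Construction

**The Building Blocks.** A *port* is a vector $s=s_0s_1\in\mathbb F_2^2$. It is *even* or *odd* according to its parity $|s|=s_0+s_1\in\mathbb F_2$. For $1\le i\le n$ and $v\in\{0,1\}$, define a linear function of $s$ by

$$
\lambda_i(v,s)=\begin{cases} s_v & \text{if } x_i \text{ is universal,}\\ |s| & \text{if } x_i \text{ is existential.}\end{cases}
$$

We arrange *nodes* on levels $1,\dots,m$.

- Level $i\le n$ has a node $(i,v,s,t)$ for each *value* $v\in\{0,1\}$, *entry port* $s$, and *exit port* $t$. The node is *good* if $\lambda_i(v,s)=|t|$, and *bad* otherwise.
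- Level $m$ has a node $(C,s)$ for each entry port $s$ and each $C$ that is a clause of $\psi$ or the symbol $\mathsf{null}$.

There are two kinds of *arrows* between nodes.

- A node on level $i\le n$ with exit port $t$ points to every node on level $i+1$ with entry port $t$.
- For a clause $C$, the node $(C,s)$ points to every node $(i,v,s',t')$ such that setting $x_i=v$ satisfies $C$.

Null nodes point to nothing. Finally, each node has a *size*. On a level $i\le n$ the sizes are:

| | good | bad |
|---|---|---|
| $i$ odd | $m-i+1$ | $m-i$ |
| $i$ even | $m-i$ | $m-i+1$ |

On level $m$ all nodes have size $1$, except that $(\mathsf{null},s)$ has size $0$ when $s$ is odd.

**The Reduction Instance.** Replace each node by a clique of its size, with edges in both directions and no loops. For each arrow $K\to L$, add an edge from every vertex of $K$ to every vertex of $L$. On level $1$, keep only the nodes with a given entry port, the *start port*. Start port $10$ gives the left graph $\mathbf A$, and start port $00$ gives the right graph $\mathbf B$. Both graphs can be built in polynomial time.

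Since $x_n$ is a dummy, no two nodes point to each other. Therefore:

$$\text{distinct vertices lie in the same node iff they are joined in both directions.}\tag{1}$$

### 3.2 Duplicator's Shift Strategy

Let $\delta_0=10$. Any further ports $\delta_1,\dots,\delta_n$ pair each node of $\mathbf A$ with a *partner* in $\mathbf B$:

$$(i,v,s,t)\leftrightarrow(i,v,\,s+\delta_{i-1},\,t+\delta_i),\qquad (C,s)\leftrightarrow(C,\,s+\delta_n).$$

This bijection preserves arrows and non-arrows, though not always sizes. By linearity,

$$(i,v,s,t)\text{ has the same size as its partner if }\lambda_i(v,\delta_{i-1})=|\delta_i|.\tag{2}$$

In the *shift strategy* for the EF game, Duplicator answers a new (so far unpebbled) vertex with the first new vertex of the partner node. She answers a repeated vertex with the corresponding repetition. If she never runs out of vertices, the final boards match.

She chooses the ports $\delta_i$ as the game proceeds. Call Spoiler *on track* in round $i\le n$ if he was on track in all earlier rounds and now plays, on either side, in a level-$i$ node $(i,v,s,t)$ with $\lambda_i(v,\delta_{i-1})=1$. We then say that he *sets* $x_i=v$. Before replying, Duplicator does the following.

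- If he is on track, she chooses an odd $\delta_i$. If the next variable is universal, she *requests* a value $w$ for it by putting the single $1$ of $\delta_i$ in coordinate $w$. He can then stay on track only by setting $x_{i+1}=w$. In all other cases she takes $\delta_i=10$.
- If $i$ is the first round in which he is not on track, she takes $\delta_i=\dots=\delta_n=00$.

In either case, the partner of the node he has just played is now determined.

**Lemma 2** (Shift Lemma). *Whatever values she requests, Duplicator wins the $m$-round EF game on $(\mathbf A,\mathbf B)$ with the shift strategy, unless Spoiler stays on track for $n$ rounds and then pebbles a null vertex.*

*Proof.* After each round, partners contain equally many pebbled vertices. So she can run out only in a pair of partners of unequal sizes. Consider such a pair, on level $j$.

Spoiler does not play in this pair in a round $i<j$. Otherwise he would be off track by round $i$, so that $\delta_i=\dots=\delta_n=00$, and every node on level $j$ would be its own partner. If $j=m$, the pair consists of null nodes and $\delta_n\neq00$, so we are in the stated exception.

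If $j\le n$, he does not play in the pair in round $j$ either. Indeed, any move on level $j$ in round $j$ satisfies $\lambda_j(v,\delta_{j-1})=|\delta_j|$: both sides are $1$ if he is on track, and both are $0$ if he is not. By (2), the sizes would be equal.

Thus the pair is used in at most $m-j$ rounds. Both of its nodes have at least $m-j$ vertices, so she does not run out. ∎

### 3.3 PSPACE-Hardness

**Theorem 3.** *WIN(MS) is PSPACE-hard under polynomial-time many-one reductions, even when each side consists of a single unpebbled directed graph.*

*Proof.* By Theorem 1, it suffices to prove the following two implications.

**Falsity Implies Duplicator Wins the $m$-Round EF Game.** Duplicator uses the shift strategy, requesting the values prescribed by a winning strategy of the universal player. By Lemma 2, we may assume that Spoiler stays on track for $n$ rounds and then plays in a node $(\mathsf{null},s)$. The values he has set falsify some clause $C$, and Duplicator replies in $(C,s+\delta_n)$.

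Neither of these two new vertices has an edge to a pebbled vertex. The only pebble that can have an edge to them is the $n$-th. It does so on both boards or on neither, because its exit ports on the two boards differ by $\delta_n$. Hence the boards match.

**Truth Implies Spoiler Wins the $m$-Round MS Game.** Call a board with at most $n$ pebbles *regular* if its pebbles, in order, form a directed path whose $i$-th vertex lies in a good node on level $i$. Its *current port* $p$ is the exit port of the last pebble, or the start port if there are no pebbles.

Spoiler plays on the right in odd rounds and on the left in even rounds. In round $i$ he treats each board as follows.

- *Regular right board.* He plays in $(i,0,p,00)$ if $i<m$, and in $(\mathsf{null},p)$ if $i=m$.
- *Regular left board.* He plays in $(i,v,p,10)$. If $x_i$ is universal, $v$ is the coordinate with $p_v=1$. Otherwise $v$ is given by a fixed winning strategy of the existential player, applied to the values of the earlier pebbles on this board.
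- *Irregular board.* He plays in the node of the last pebble, on a new vertex if there is one.

These moves exist because *the current port of a regular board is odd on the left and even on the right*. This holds at the start. Spoiler's moves in rounds $i\le n$ preserve it and keep regular boards regular, since the relevant value of $\lambda_i$ is $1$ on the left and $0$ on the right. Now suppose that Duplicator's move leaves a board regular. On the left, $i$ is odd and $x_i$ is existential, so her exit port has parity $|p|=1$. On the right, her entry port is Spoiler's preceding exit port $00$, so her exit port is even.

Suppose, for a contradiction, that some final boards $\langle\mathbf A\mid a_1,\dots,a_m\rangle$ and $\langle\mathbf B\mid b_1,\dots,b_m\rangle$ match.

*Case 1: both were regular after round $n$.* Then the values of $a_1,\dots,a_n$ satisfy $\psi$. The vertex $b_m$ is null, so it has an edge from $b_n$ and no outgoing edges. Thus the edge from $a_n$ to $a_m$ is one-way, and $a_m$ lies in a node $(C,p)$, where $p$ is the exit port of $a_n$. Since $p$ is odd, $C$ is a clause of $\psi$. It is satisfied, so $a_m$ has an edge to some $a_i$, a contradiction.

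*Case 2: otherwise.* Let $i\le n$ be the first round after which one of the two boards was irregular. That board is the one on which Duplicator moved. Let $K$ be the node of $a_i$ and $L$ the node of $b_i$. We claim that

$$K\text{ has size at most }m-i,\qquad L\text{ has size }m-i+1.\tag{3}$$

If $i>1$, Spoiler's vertex has a one-way edge from the preceding pebble, and hence so does Duplicator's. Her node is therefore on level $i$. It must be bad while his is good, and the table gives (3) for both parities of $i$. If $i=1$, then (3) holds because only the good nodes on level $1$ have size $m$.

In round $i+1$ Spoiler moves on the irregular board, so he stays in the node of its last pebble. By (1), Duplicator does the same on the other board. Both boards are then irregular, and by induction $a_i,\dots,a_m\in K$ and $b_i,\dots,b_m\in L$.

Spoiler makes the last move on the right, when $L$ holds only $m-i$ pebbles. So $b_m$ is new, and hence so is $a_m$. Thus neither node was exhausted earlier, and all of Spoiler's moves after round $i$ were on new vertices. Since the boards match, $a_i,\dots,a_m$ are $m-i+1$ distinct vertices of $K$. This contradicts (3). ∎

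A win for Spoiler in the MS game implies a win in the EF game. So the same reduction gives the answer of [5] to Pezzoli's question about arity.

**Corollary 4.** *WIN(EF) is PSPACE-hard on unpebbled directed graphs.*

## 4 The Extension to NEXPTIME

In the MS game, Spoiler's last move on a board must defeat all boards on the other side at once. We use this to make him commit to a Boolean function.

An instance of *Oracle-QBF* consists of a prefix $Q_1x_1\cdots Q_nx_n$, a set $W$ of its variables, and two CNF formulas $\psi_0,\psi_1$. It is *positive* if some function $f:\{0,1\}^W\to\{0,1\}$ makes $Q_1x_1\cdots Q_nx_n\,\psi_{f(x|_W)}(x)$ true.

**Lemma 5.** *Oracle-QBF is NEXPTIME-hard.*

*Proof.* Babai, Fortnow, and Lund [1, Section 4] show that the following problem, oracle-3-satisfiability, is NEXPTIME-complete. Given a Boolean formula $\theta$, is there a Boolean function $f$ such that $\theta(z,u_1,u_2,u_3,f(u_1),f(u_2),f(u_3))$ holds for all bit strings $z,u_1,u_2,u_3$ of the specified lengths?

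For each $f$, this condition is equivalent to

$$\forall z,u_1,u_2,u_3\ \exists t_1,t_2,t_3\ \forall w\ \Big[\theta(z,u_1,u_2,u_3,t_1,t_2,t_3)\wedge\bigwedge_{j=1}^3\big(w=u_j\to t_j=f(w)\big)\Big].$$

Let $W$ consist of the bits of $w$. To obtain $\psi_e$, replace $f(w)$ by the constant $e$ and convert the bracket to CNF in the standard way, with auxiliary existential variables at the end of the prefix. ∎

**The Reduction Instance.** Insert dummies and build $\mathbf A$ and $\mathbf B$ as before, with two changes.

- Level $m$ has the nodes $(e,C,s)$, where $e\in\{0,1\}$ and $C$ is a clause of $\psi_e$ or $\mathsf{null}$. Their arrows and sizes are defined as for $(C,s)$.
- We put a loop on every vertex of the nodes $(1,C,s)$, and of the nodes $(i,1,s,t)$ with $x_i\in W$.

Partners agree on loops, so Lemma 2 still holds.

**Theorem 6.** *WIN(MS) is NEXPTIME-complete, even when each side consists of a single unpebbled directed graph (with loops allowed).*

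*Proof.* Membership in NEXPTIME is proved in [5, Section 3]. For hardness, we show that Spoiler wins in $m$ rounds iff the Oracle-QBF instance is positive.

**A Positive Instance Implies Spoiler Wins.** Fix a suitable $f$. Spoiler plays as in Theorem 3, except that his last move on a regular board is in $(e,\mathsf{null},p)$, where $e$ is $f$ applied to that board's values on $W$. Case 2 is unchanged. In Case 1, the loops force the two boards to have the same values on $W$, so the left values satisfy $\psi_e$. The loops also force $a_m$ to lie in a node $(e,C,p')$ with the same $e$. The contradiction follows as before.

**A Win for Spoiler Implies a Positive Instance.** Run his winning strategy against a Duplicator who, in each round, makes every possible reply exactly once on each board. This run fixes a side for each round and a move for each board on that side. It therefore defines an EF strategy $\sigma$, all of whose plays use boards of the run. Consequently:

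$$\text{no final left board of a play against }\sigma\text{ matches the final right board of any such play.}\tag{4}$$

For each assignment $y$ to the universal variables, play the shift strategy against $\sigma$, requesting the values $y$. By Lemma 2, Spoiler stays on track, sets an assignment $x(y)$ extending $y$, and ends in a node $(e(y),\mathsf{null},s)$. Each existential value depends only on the earlier universal values. So the assignments $x(y)$ are the outcomes of a strategy for the existential player.

*We claim that in each round $i\ge2$, Spoiler's entry port $s$ equals the exit port $p$ of the preceding pebble on his board.* Suppose not. Let $p'=p+\delta_{i-1}$ be the corresponding exit port on Duplicator's board. If $i\le n$ and his node has value $v$, choose $s'\ne p'$ with $\lambda_i(v,s')=\lambda_i(v,s)$. If $i=m$, choose an even $s'\ne p'$. This is possible because two ports satisfy each linear condition. Let $\pi$ be a permutation of the ports with $\pi(p)=p'$ and $\pi(s)=s'$.

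Duplicator now redefines the partner map from his graph to hers. She applies $\pi$ instead of adding $\delta_{i-1}$, and takes all later $\delta_j$ to be $00$. This bijection preserves arrows, non-arrows, and loops, and it agrees with the earlier rounds. It gives his current node a partner of equal size, and it fixes all levels beyond $i$. Any pair of unequal sizes thus lies on a level $j\le i$ and is unused in the first $i$ rounds. Only $m-i\le m-j$ rounds remain, so she never runs out. This contradicts (4) and proves the claim.

By the claim, the first $n$ pebbles on both boards of the play for $y$ induce a directed path, with loops determined by $x(y)|_W$. Spoiler's last move extends his path by one vertex, which has a loop iff $e(y)=1$.

Now let $x(y')|_W=x(y)|_W$, and suppose that $x(y')$ falsifies a clause $C$ of $\psi_{e(y)}$. In the play for $y'$, Duplicator could make her last move in $(e(y),C,q)$, where $q$ is the exit port of the $n$-th pebble on her board. That board would then match the board on which Spoiler moved last in the play for $y$. These boards are on opposite sides, contradicting (4). Hence $x(y')$ satisfies $\psi_{e(y)}$.

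For each $w\in\{0,1\}^W$, choose some $y$ with $x(y)|_W=w$ and put $f(w)=e(y)$. If there is no such $y$, put $f(w)=0$. Every outcome $x$ of the existential strategy satisfies $\psi_{f(x|_W)}$, so the instance is positive. ∎

## 5 Concluding Remarks

The table lists the lower bounds proved here. Each holds for a single pair of directed graphs.

| Problem | Lower bound | Reduction from | Earlier status |
|---|---|---|---|
| WIN(MS) | PSPACE (Theorem 3) | QBF | main theorem of [5] |
| WIN(EF) | PSPACE (Corollary 4) | QBF | [9]; on directed graphs, [5] |
| WIN(MS) | NEXPTIME (Theorem 6) | oracle-3-satisfiability | conjectured in [5] |

The shift strategy permutes ports and treats the vertices of a clique as interchangeable. A linear order on the vertices would destroy both symmetries, so our argument does not address the question in [5] about ordered structures.
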